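\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=0.8in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\d{\delta}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\W{\mathbb{W}}
\def\T{\mathcal{T}_\varepsilon}
\def\ev{\mathbf{e}_3}
\def\wto{\rightharpoonup}

\begin{document}
\begin{center}
{\bf\large Homogenization via rescaling for two elastic blocks joined by a layer of thin beams: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two elastic blocks are joined by an $\e$-periodic array of vertical beams of radius $r$ and height $\d$. Griso, Migunova and Orlik showed that, in the critical regime $r^4\sim\e^2\d^3$, displacements and stresses converge strongly to the solution of a transmission problem in which only the tangential displacement jumps. We give a short proof of this theorem. It rests on Korn's inequality in fixed domains, one trace estimate and one explicit family of test displacements. No decomposition theorem for beams is needed, and both critical cases are treated at once.
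\end{abstract}

\section{Introduction}

This paper deals with linearized isotropic elasticity in a body made of two blocks and a periodic array of slender beams standing between them. The lower block is clamped. The period $\e$ of the array, the radius $r$ of the beams and their height $\d$ all tend to zero. Such bodies serve as models of layered textiles, and one wants to know which interface law replaces the array in the limit.

The answer is due to Griso, Migunova and Orlik \cite{GMO}; see \cite{GMO2} for the journal version. They combine periodic unfolding \cite{CDG} with the decomposition of beam displacements from \cite{G}. This decomposition is also applied in \cite{BGG} to rods attached to a plate and in \cite{GM} to beams between two plates. Korn inequalities for many kinds of junctions are surveyed in \cite{Naz}. The recent paper \cite{GLP} treats a voided layer whose thickness is comparable to its period, so that no slender beams occur. For the theorem of \cite{GMO} we know of no proof other than the one by its authors.

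Two combinations of the three parameters matter: the slenderness $h=r/\d$, and $\kappa=r^4/(\e^2\d^3)$, which measures the shear stiffness of the layer. In the critical regime $\kappa$ is fixed and $h\to0$. In the limit the normal displacement is then continuous, while the tangential jump is resisted by springs of stiffness $3\pi\kappa E^m$ per unit area, $E^m$ being Young's modulus of the beams. The precise result consists of Theorems 6.1, 6.2 and 7.1 of \cite{GMO}. It is contained in Theorems \ref{th:limit} and \ref{th:conv} below.

The proof in \cite{GMO} splits the displacement of each beam into a mean displacement, a rotation and a warping. These are estimated and matched with the blocks one by one. The limit warping, torsion and stretching are then identified by separate arguments. The test displacements are modified in the blocks near every beam, and this leads to two different proofs for $r\ll\e$ and $r\sim\e$, the latter with two-scale correctors in the blocks. Three observations make these steps unnecessary.
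\begin{itemize}
\item Map each beam onto the unit cylinder and divide the vertical displacement by $h$. The ordinary Korn inequality then applies. On each end of the beams the displacement differs from the trace of the adjacent block by $O(h^{3/2})$, which is still small after division by $h$. This single estimate gives all the junction conditions.
\item Saint-Venant's field of pure bending may be multiplied by an arbitrary $H^1$ amplitude. The strain caused by the variation of the amplitude is negligible, because the volume of the beams tends to zero. Hence the test displacements need neither smoothing nor modification in the blocks.
\item The stress of these test displacements is asymptotically uniaxial, with zero mean over each cross-section. Hence the limit equation involves no warping, torsion or stretching. The full limit strain is obtained afterwards from the energy identity.
\end{itemize}
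The ingredients are known, and our contribution is the way they are combined. The scaling is the rod version of that of Ciarlet and Destuynder \cite{CD}. For this scaling, the Bernoulli--Navier form of the limit and the bending field, see \cite{TV}; for their use in a junction problem, see \cite{GMMMS}. The unfolding operator, the use of the $L^4$ trace inequality at the ends of the beams and the use of the energy identity are as in \cite{GMO}. Putting the corrector into the test function is the idea of Tartar's oscillating test functions \cite{MT}.

Section 2 sets up the problem and recalls the textbook inequalities that we use. Section 3 introduces the rescaling and proves the trace estimate. The a priori bound is in Section 4, and the weak limits are described in Section 5. The limit problem is derived in Section 6. Section 7 gives its strong form and the convergence theorem, and Section 8 compares the statements with those of \cite{GMO}.

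\section{The statement of the problem}

\subsection{Geometry}

We write $x=(x',x_3)$ and $v=(v',v_3)$, and identify $\R^2$ with $\R^2\times\{0\}$. Greek indices take the values $1,2$. Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain, $L>0$, and
$$
\O=\omega\times(-L,L),\quad \O^-=\omega\times(-L,0),\quad \O^+=\omega\times(0,L),\quad \O^+_\d=\omega\times(\d,L),\quad \Sigma=\omega\times\{0\}.
$$
Let $D$ be the unit disc, $B=D\times(0,1)$, $Y=(-\frac12,\frac12)^2$ and $\Xi_\e=\{\xi\in\Z^2\mid \e(\xi+Y)\subset\omega\}$. The indicator function $\chi_\e$ of the union of the cells $\e(\xi+Y)$, $\xi\in\Xi_\e$, tends to $1$ a.e.\ in $\omega$. The beams and the whole body are
$$
\O^i_\e=\bigcup_{\xi\in\Xi_\e}(\e\xi+rD)\times(0,\d),\qquad \O_\e=\text{interior of }\overline{\O^-\cup\O^i_\e\cup\O^+_\d}.
$$
In the beam with index $\xi$ we use the coordinates $X=\big((x'-\e\xi)/r,\;x_3/\d\big)\in B$. The clamped set $\Gamma$ is any subset of $\partial\O^-\setminus\Sigma$ of positive area.

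We assume that, for a fixed $\kappa>0$,
\begin{equation}\label{regime}
r<\frac\e2,\qquad \frac{r^4}{\e^2\d^3}=\kappa,\qquad h=\frac r\d\to0\quad\text{as }\e\to0 .
\end{equation}
Cases (i) and (ii) of \cite[Section 4.5]{GMO} are $r=\kappa_0\e^{\eta}$, $\d=\kappa_1\e^{(4\eta-2)/3}$, with $\eta=1$, $\kappa_0<1/2$ and with $1<\eta<2$ respectively. Both satisfy \eqref{regime}, with $\kappa=\kappa_0^4/\kappa_1^3$ and $h=(\kappa_0/\kappa_1)\e^{(2-\eta)/3}$. From \eqref{regime} we get
\begin{equation}\label{ident}
\d\to0,\qquad \frac{\e^2}{r}=\frac{h^3}{\kappa},\qquad \frac{r^2\d}{\e^2}=\kappa\,\frac{\d^2}{h^2}.
\end{equation}
Throughout, $\e$ is sufficiently small and $C$ denotes constants independent of $\e$.

\subsection{Strong formulation}

Let $e(v)=\frac12(\nabla v+\nabla v^T)$. Hooke's tensor $AM=\lambda(\operatorname{tr}M)I+2\mu M$, with $\mu>0$ and $3\lambda+2\mu>0$, takes a constant value $A^b$ in the blocks and a constant value $A^m$ in the beams. Poisson's ratio and Young's modulus of the beams are $\nu=\lambda^m/(2\lambda^m+2\mu^m)$ and $E^m=2\mu^m(1+\nu)$. They satisfy
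\begin{equation}\label{uniax}
A^mN=-E^m\,\ev\otimes\ev,\qquad\text{where } N=\operatorname{diag}(\nu,\nu,-1),\quad \ev=(0,0,1).
\end{equation}
Given $F\in L^2(\O)^3$ and $F^m\in C^0(\overline\omega;L^2(B))^3$, the applied forces are, as in \cite{GMO},
$$
f_\e=F\ \text{ in }\O^-\cup\O_\d^+,\qquad f_\e=\frac{\e^2}{r^2\d}\,F^m(\e\xi,X)\ \text{ in the beam with index }\xi .
$$
The displacement $u_\e$ and the stress $\sigma_\e=Ae(u_\e)$ solve $-\operatorname{div}\sigma_\e=f_\e$ in $\O_\e$, with $u_\e=0$ on $\Gamma$ and no traction on the rest of the boundary.

\subsection{Weak formulation}

Let $\V_\e=\{v\in H^1(\O_\e)^3\mid v=0\text{ on }\Gamma\}$. Then $u_\e$ is the unique element of $\V_\e$ such that
\begin{equation}\label{wf}
\int_{\O_\e}Ae(u_\e):e(v)\,dx=\ell_\e(v):=\int_{\O_\e}f_\e\cdot v\,dx\qquad\forall v\in\V_\e .
\end{equation}
We set $\mathcal E(v)=\int_{\O_\e}Ae(v):e(v)\,dx$, so that $\mathcal E(u_\e)=\ell_\e(u_\e)$.

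Besides Poincar\'e's inequality, we use two classical facts about a bounded connected Lipschitz domain $O\subset\R^3$. First, the trace operator is bounded from $H^1(O)$ to $L^4(\partial O)$ and compact from $H^1(O)$ to $L^2(\partial O)$ \cite[Chapter 2]{Nec}. Second, if $S\subset\partial O$ has positive area, Korn's inequality \cite[Chapter I]{OSY} holds in the form
\begin{equation}\label{korn}
\|v\|_{H^1(O)}\le C(O,S)\big(\|e(v)\|_{L^2(O)}+\|v\|_{L^2(S)}\big)\qquad\forall v\in H^1(O)^3 .
\end{equation}

Fix a disc $\omega_0$ with $\overline{\omega_0}\subset\omega$, so that $\chi_\e=1$ a.e.\ in $\omega_0$. For $v\in H^1(\O_\d^+)^3$ and $t=1-\d/L$, the strain components of the field $(v',tv_3)(x',\d+tx_3)$ on $\O^+$ are those of $v$ multiplied by $1$, $t$ or $t^2$. Thus \eqref{korn} in $\O^+$ gives
\begin{equation}\label{korn+}
\|v\|_{H^1(\O^+_\d)}\le C\big(\|e(v)\|_{L^2(\O_\d^+)}+\|v(\cdot,\d)\|_{L^2(\omega_0)}\big).
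\end{equation}
As in \cite{GMO}, we extend $v$ evenly across $x_3=L$ and consider its translate $\tau_\d v=v(\cdot+\d\ev)$ on $\O^+$. We have $\|\tau_\d v\|_{H^1(\O^+)}\le\sqrt2\,\|v\|_{H^1(\O_\d^+)}$, and $\tau_\d v\to v$ in $H^1(\O^+)$ for each fixed $v\in H^1(\O^+)^3$.

\section{Rescaling of the displacements in $\O^i_\e$}

\subsection{The unfolding operator}

The variables in $\omega\times B$ are $(s,X)$. There, $\partial_3$ and $e^X$ denote $\partial/\partial X_3$ and the symmetric gradient in $X$, and functions on $\omega$, such as $\chi_\e$ or $v(\cdot,0)$, are regarded as functions of $s$.

\begin{definition}
For a function $g$ on $\O_\e^i$, set $\T g(s,X)=g(\e\xi+rX',\d X_3)$ if $s\in\e(\xi+Y)$ with $\xi\in\Xi_\e$, and $\T g(s,X)=0$ for the other $s\in\omega$. Let $H=\operatorname{diag}(1,1,h)$. The rescaled displacement and the rescaled strain of $v\in\V_\e$ are
$$
W_\e v=H^{-1}\big(\T v-\chi_\e v(\cdot,0)\big)\in L^2(\omega;H^1(B))^3,\qquad \gamma^\e(v)=\frac\d h\,\T e(v).
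$$
\end{definition}

A change of variables and \eqref{ident} give
\begin{equation}\label{iso}
\int_{\O^i_\e}g\,dx=\frac{r^2\d}{\e^2}\int_{\omega\times B}\T g\,ds\,dX,\qquad
\|g\|_{L^2(\O_\e^i)}=\sqrt\kappa\,\Big\|\frac\d h\T g\Big\|_{L^2(\omega\times B)} .
\end{equation}
In particular,
\begin{equation}\label{load}
\ell_\e(v)=\int_{\O^-\cup\O_\d^+}F\cdot v\,dx+\int_{\omega\times B}F^m_\e\cdot\T v\,ds\,dX,\qquad F_\e^m=\frac{r^2\d}{\e^2}\T f_\e,
\end{equation}
and $F^m_\e\to F^m$ in $L^2(\omega\times B)$ because $F^m$ is uniformly continuous in $s$. By the chain rule, $w=W_\e v$ satisfies
\begin{equation}\label{scal}
e^X_{\alpha\beta}(w)=h^2\gamma^\e_{\alpha\beta}(v),\qquad e^X_{\alpha3}(w)=h\,\gamma^\e_{\alpha3}(v),\qquad e^X_{33}(w)=\gamma^\e_{33}(v).
\end{equation}

We also record two facts valid for every $w\in L^2(\omega;H^1(B))^3$, where $X^\perp=(-X_2,X_1)$:
\begin{gather}
\|w\|_{L^2(\omega;H^1(B))}\le C\big(\|e^X(w)\|_{L^2(\omega\times B)}+\|w|_{X_3=0}\|_{L^2(\omega\times D)}\big),\label{kornB}\\
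\partial_3\int_DX^\perp\cdot w'\,dX'=2\sum_{\alpha}\int_DX_\alpha^\perp\,e^X_{\alpha3}(w)\,dX'.\label{twist}
\end{gather}
The first is \eqref{korn} in $B$, squared and integrated in $s$. The second holds because $X^\perp\cdot\nabla_{X'}w_3$ is the angular derivative of $w_3$, whose integral over $D$ is zero.

\subsection{Estimates of the interface traces}

\begin{lemma}\label{lem:trace}
For every $v\in H^1(\O_\e)$,
\begin{equation}\label{feet}
\begin{aligned}
\|\T v|_{X_3=0}-\chi_\e v(\cdot,0)\|_{L^2(\omega\times D)}&\le Ch^{3/2}\|\nabla v\|_{L^2(\O^-)},\\
\|\T v|_{X_3=1}-\chi_\e v(\cdot,\d)\|_{L^2(\omega\times D)}&\le Ch^{3/2}\|\nabla v\|_{L^2(\O_\d^+)}.
\end{aligned}
\end{equation}
Moreover, $\T g\to g(\cdot,0)$ in $L^2(\omega\times B)$ for each fixed $g\in H^1(\O)$.
\end{lemma}

\begin{proof}
Let $\xi\in\Xi_\e$ and let $m$ be the mean of $v$ over the cube $Q=\e(\xi+Y)\times(-\e,0)$. The trace and Poincar\'e inequalities give
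$$\|v(\cdot,0)-m\|_{L^4(\e(\xi+Y))}\le C\|\nabla v\|_{L^2(Q)}.$$
The constant is that of the unit cube, since both sides scale like $\e^{1/2}$. By the Cauchy--Schwarz inequality, the mean of $|v(\cdot,0)-m|^2$ over a subset $S$ of the cell is at most $C|S|^{-1/2}\|\nabla v\|^2_{L^2(Q)}$. We take for $S$ the disc $\e\xi+rD$ and then the whole cell, and obtain with \eqref{ident}
$$
\int_{\e(\xi+Y)\times D}|v(\e\xi+rX',0)-v(s,0)|^2\,ds\,dX'\le C\e^2\Big(\frac1r+\frac1\e\Big)\|\nabla v\|^2_{L^2(Q)}\le Ch^3\|\nabla v\|^2_{L^2(Q)} .
$$
Summing over $\xi$ proves \eqref{feet}$_1$. The cubes $\e(\xi+Y)\times(\d,\d+\e)$ give \eqref{feet}$_2$ in the same way. The last assertion follows from \eqref{feet}$_1$, because by \eqref{iso}
$$
\|\T g-\T g|_{X_3=0}\|_{L^2(\omega\times B)}\le\|\partial_3\T g\|_{L^2(\omega\times B)}\le h\kappa^{-1/2}\|\nabla g\|_{L^2(\O)}\to0 .\qedhere
$$
\end{proof}

Let $J_\e v=\chi_\e\big(v(\cdot,\d)-v(\cdot,0)\big)$. Since the matrix $H^{-1}$ has norm $1/h$, \eqref{feet} yields for $v\in\V_\e$ and $w=W_\e v$
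\begin{equation}\label{ends}
\begin{aligned}
\|w|_{X_3=0}\|_{L^2(\omega\times D)}&\le Ch^{1/2}\|\nabla v\|_{L^2(\O^-)},\\
\|w|_{X_3=1}-H^{-1}J_\e v\|_{L^2(\omega\times D)}&\le Ch^{1/2}\|\nabla v\|_{L^2(\O_\d^+)}.
\end{aligned}
\end{equation}

\section{A priori estimates}

\begin{lemma}\label{lem:apriori}
For every $v\in\V_\e$,
\begin{equation}\label{apriori}
\|v\|_{H^1(\O^-)}+\|W_\e v\|_{L^2(\omega;H^1(B))}+\|v\|_{H^1(\O^+_\d)}\le C\,\mathcal E(v)^{1/2}.
\end{equation}
Moreover, $\mathcal E(u_\e)\le C$.
\end{lemma}

\begin{proof}
We go from the bottom to the top. The first term is bounded by \eqref{korn}. By \eqref{scal} and \eqref{iso},
$$\|e^X(W_\e v)\|_{L^2(\omega\times B)}\le\|\gamma^\e(v)\|_{L^2(\omega\times B)}\le C\mathcal E(v)^{1/2},$$
so \eqref{kornB} and \eqref{ends}$_1$ bound the second term. The trace inequalities in $\O^-$ and in $B$, together with \eqref{ends}$_2$, now give
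$$
\|v(\cdot,\d)\|_{L^2(\omega_0)}\le\|v(\cdot,0)\|_{L^2(\omega)}+\|H^{-1}J_\e v\|_{L^2(\omega)}\le C\mathcal E(v)^{1/2}+Ch^{1/2}\|v\|_{H^1(\O_\d^+)} .
$$
We insert this into \eqref{korn+} and absorb the last term, which proves \eqref{apriori}.

Since $\T v=\chi_\e v(\cdot,0)+HW_\e v$, \eqref{load} and \eqref{apriori} imply $|\ell_\e(v)|\le C\mathcal E(v)^{1/2}$. Taking $v=u_\e$ gives $\mathcal E(u_\e)\le C$.
\end{proof}

\section{The limit fields}

For $v\in H^1(\O^-\cup\O^+)^3$, let $v^\pm$ be its restrictions to $\O^\pm$, $v^\pm_\Sigma$ their traces on $\Sigma$, and $[v]=v^+_\Sigma-v^-_\Sigma$. The limit spaces, with their natural norms, are
$$
\begin{aligned}
\V&=\big\{v\in H^1(\O^-\cup\O^+)^3\;\big|\; v=0\text{ on }\Gamma,\ [v_3]=0\big\},\\
\W&=\big\{(v,\psi)\in\V\times L^2(\omega;H^2(0,1))^2\;\big|\;\psi(\cdot,0)=(v^-_\Sigma)',\ \psi(\cdot,1)=(v^+_\Sigma)',\ \partial_3\psi(\cdot,0)=\partial_3\psi(\cdot,1)=0\big\}.
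\end{aligned}
$$
For $(v,\psi)\in\W$ we define the limit load and the bending strain by
$$
\ell(v,\psi)=\int_\O F\cdot v\,dx+\int_{\omega\times B}F^m\cdot\big(\psi,v_3(\cdot,0)\big)\,ds\,dX,\qquad \gamma(\psi)=(X'\cdot\partial_3^2\psi)\,N .
$$

All strains will be compared in one Hilbert space $\mathcal H$. It consists of the pairs of symmetric matrix fields $(M,Z)\in L^2(\O)\times L^2(\omega\times B)$, with the scalar product
$$
\big\langle(M,Z),(\widehat M,\widehat Z)\big\rangle=\int_\O M:A^b\widehat M\,dx+\kappa\int_{\omega\times B}Z:A^m\widehat Z\,ds\,dX .
$$
We set
$$S_\e v=\big(\mathbf 1_{\O^-\cup\O_\d^+}\,e(v),\,\gamma^\e(v)\big)\ \text{ for }v\in\V_\e,\qquad S(v,\psi)=\big(e(v),\,\gamma(\psi)\big)\ \text{ for }(v,\psi)\in\W,$$
where in the second formula $e(v)$ is computed separately in $\O^-$ and $\O^+$. By \eqref{iso}, $\|S_\e v\|^2=\mathcal E(v)$, and \eqref{wf} reads
\begin{equation}\label{wf2}
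\langle S_\e u_\e,S_\e v\rangle=\ell_\e(v)\qquad\forall v\in\V_\e .
\end{equation}

\begin{proposition}\label{prop:weak}
Every sequence $\e\to0$ has a subsequence for which there are $(u,U)\in\W$ and $\zeta\in L^2(\omega;H^1(0,1))$, with $\zeta(\cdot,0)=0$, such that
\begin{equation}\label{weak}
\begin{gathered}
u_\e\wto u^-\ \text{ in }H^1(\O^-),\qquad \tau_\d u_\e\wto u^+\ \text{ in }H^1(\O^+),\\
w_\e:=W_\e u_\e\wto w=\big(U-(u^-_\Sigma)',\;\zeta-X'\cdot\partial_3U\big)\ \text{ in }L^2(\omega;H^1(B)).
\end{gathered}
\end{equation}
Along this subsequence,
\begin{equation}\label{forms}
\ell_\e(u_\e)\to\ell(u,U),\qquad \langle S_\e u_\e,S(v,\psi)\rangle\to\langle S(u,U),S(v,\psi)\rangle\quad\forall(v,\psi)\in\W .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:apriori}, weak limits $u^-$, $u^+$ and $w$ exist along a subsequence, and $u^-=0$ on $\Gamma$.
\smallskip

\noindent{\it Step 1.} The ends of the beams.

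By \eqref{ends}, $w|_{X_3=0}=0$ and $H^{-1}J_\e u_\e\wto w|_{X_3=1}$ in $L^2(\omega\times D)$. In particular $w|_{X_3=1}$ does not depend on $X'$. Since $J_\e u_\e\to[u]$ in $L^2(\omega)$ and $H\to\operatorname{diag}(1,1,0)$, we also get
$$[u']=w'|_{X_3=1},\qquad [u_3]=0.$$

\noindent{\it Step 2.} The form of $w$.

As $\gamma^\e(u_\e)$ is bounded in $L^2$, \eqref{scal} gives $e^X_{\alpha\beta}(w)=e^X_{\alpha3}(w)=0$. Hence $w'$ is a plane rigid displacement on almost every cross-section: $w'=\varphi+\rho X^\perp$. The coefficients $\varphi$ and $\rho$ are moments of $w'$ over $D$, so they belong to $L^2(\omega;H^1(0,1))$ and vanish at $X_3=0$. By \eqref{twist}, $\partial_3\rho=0$, and thus $\rho=0$.

The equations $e^X_{\alpha3}(w)=0$ now read $\nabla_{X'}w_3=-\partial_3\varphi$. Since $\int_DX_\alpha\,dX'=0$ and $\int_DX'\otimes X'\,dX'=\frac\pi4I$, it follows that
$$
w_3=\zeta-X'\cdot\partial_3\varphi,\qquad \zeta=\frac1\pi\int_Dw_3\,dX',\qquad \partial_3\varphi=-\frac4\pi\int_DX'w_3\,dX' .
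$$
So $\zeta$ and $\partial_3\varphi$ belong to $L^2(\omega;H^1(0,1))$. By Step 1, both vanish at $X_3=0$, and $\partial_3\varphi$ vanishes at $X_3=1$. With $U=(u_\Sigma^-)'+\varphi$ we obtain $(u,U)\in\W$ and \eqref{weak}.
\smallskip

\noindent{\it Step 3.} Proof of \eqref{forms}.

The fields $\mathbf 1_{\O_\d^+}u_\e$ and $\mathbf 1_{\O_\d^+}e(u_\e)$ are bounded in $L^2(\O^+)$. Testing them against functions in $C_c^\infty(\O^+)$ and translating, we see that they converge weakly to $u^+$ and $e(u^+)$. This settles the integrals over the blocks. In the layer,
$$\T u_\e=\chi_\e u_\e(\cdot,0)+Hw_\e\wto\big(U,u_3(\cdot,0)\big)\quad\text{in }L^2(\omega\times B),$$
so \eqref{load} gives \eqref{forms}$_1$. Finally, by \eqref{uniax} and \eqref{scal},
$$
\int_{\omega\times B}\gamma^\e(u_\e):A^m\gamma(\psi)=-E^m\int_{\omega\times B}\partial_3w_{\e,3}\,(X'\cdot\partial_3^2\psi)
\;\to\; E^m\int_{\omega\times B}(X'\cdot\partial_3^2U-\partial_3\zeta)\,(X'\cdot\partial_3^2\psi).
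$$
The term containing $\zeta$ is odd in $X'$ and integrates to zero. The remaining term is $\int_{\omega\times B}\gamma(U):A^m\gamma(\psi)$.
\end{proof}

\section{The limit problem}

\subsection{The test displacements}

Let $a\in H^1(\O)^3$ vanish on $\Gamma$, and let $b\in H^1(\O)^2$. Let $\theta\in C^\infty(\R)$ satisfy $\theta(0)=0$ and have a derivative $\dot\theta$ with compact support in $(0,1)$. Then
\begin{equation}\label{simple}
v=a+\theta(1)\,\mathbf 1_{\O^+}\,b,\qquad \psi(s,X_3)=a'(s,0)+\theta(X_3)\,b(s,0)
\end{equation}
defines an element of $\W$.

\begin{lemma}\label{lem:test}
The pairs \eqref{simple} span a dense subspace of $\W$. For each of them there are $v_\e\in\V_\e$ such that
$$S_\e v_\e\to S(v,\psi)\ \text{ strongly in }\mathcal H,\qquad \ell_\e(v_\e)\to\ell(v,\psi).$$
\end{lemma}

\begin{proof}
{\it Step 1.} Density.

Every $v\in\V$ occurs in \eqref{simple}: take $\theta(1)=1$ and
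$$a_3=v_3,\qquad a'(x)=v'(x',-|x_3|),\qquad b(x)=v'(x',|x_3|)-a'(x).$$
It therefore suffices to approximate the pairs $(0,\psi)$, for which $\psi\in L^2(\omega;H^2_0(0,1))^2$. The products $\theta(X_3)b(s)$ with $\theta\in C_c^\infty(0,1)$ and $b\in C^\infty_c(\omega)^2$ span a dense subspace of this space, and $(0,\theta b)$ has the form \eqref{simple} with $a=0$.
\smallskip

\noindent{\it Step 2.} Construction of $v_\e$.

Define a $3\times2$ matrix $P_h(X)$ by its action on $c\in\R^2$, with $\theta$ and its derivatives evaluated at $X_3$:
$$
P_h(X)c=\big(\theta\,c+\nu h^2\ddot\theta\,q,\;-h\dot\theta\,X'\cdot c\big),\qquad q=(X'\cdot c)X'-\tfrac12|X'|^2c .
$$
Set
$$v_\e=v\ \text{ in }\O^-\cup\O_\d^+,\qquad v_\e(x)=a(x)+P_h(X)\,b(x)\ \text{ in each beam}.$$
Since $P_hc=0$ near $X_3=0$ and $P_hc=\theta(1)c$ near $X_3=1$, we have $v_\e\in\V_\e$. The required convergences in the blocks are clear, because $v_\e=v$ there and $\d\to0$. By Lemma \ref{lem:trace},
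$$\T v_\e=\T a+P_h\T b\to\big(\psi,v_3(\cdot,0)\big)\quad\text{in }L^2(\omega\times B).$$
Hence $\ell_\e(v_\e)\to\ell(v,\psi)$ by \eqref{load}.
\smallskip

\noindent{\it Step 3.} The strain of $v_\e$ in the beams.

The symmetric gradient of $q$ in $X'$ is $(X'\cdot c)I$. For constant $c$, using $r=h\d$, we find that the strain of $x\mapsto P_h(X)c$ is
$$
e_{11}=e_{22}=\frac h\d\,\nu\ddot\theta\,X'\cdot c,\qquad e_{12}=0,\qquad e_{33}=-\frac h\d\,\ddot\theta\,X'\cdot c,\qquad e_{\alpha3}=\frac{h^2}{2\d}\,\nu\dddot\theta\,q_\alpha .
$$
By the product rule, $e(v_\e)$ is this matrix with $c=b(x)$, plus a remainder $g_\e$ with $|g_\e|\le C(|\nabla a|+|\nabla b|)$. Therefore
$$
\gamma^\e(v_\e)=\ddot\theta\,(X'\cdot\T b)\,N+O\big(h|\T b|\big)+\frac\d h\T g_\e .
$$
By Lemma \ref{lem:trace}, the first term tends to $\gamma(\psi)$ in $L^2(\omega\times B)$ and the second tends to zero. By \eqref{iso}, the norm of the third is $\kappa^{-1/2}\|g_\e\|_{L^2(\O_\e^i)}$. This tends to zero because $|\nabla a|+|\nabla b|$ is a fixed function in $L^2(\O)$ and $|\O^i_\e|\to0$.
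\end{proof}

\subsection{The variational formulation}

\begin{theorem}\label{th:limit}
There is exactly one $(u,U)\in\W$ such that
\begin{equation}\label{limit}
\int_{\O^-\cup\O^+}A^be(u):e(v)\,dx+\frac{\pi\kappa E^m}{4}\int_{\omega\times(0,1)}\partial_3^2U\cdot\partial_3^2\psi\,ds\,dX_3=\ell(v,\psi)\qquad\forall(v,\psi)\in\W .
\end{equation}
Every pair $(u,U)$ given by Proposition \ref{prop:weak} is this solution.
\end{theorem}

\begin{proof}
By \eqref{uniax}, the left-hand side of \eqref{limit} is $\langle S(u,U),S(v,\psi)\rangle$. Take a subsequence and a pair $(u,U)$ from Proposition \ref{prop:weak}, and take $(v,\psi)$ and $v_\e$ as in Lemma \ref{lem:test}. Since $S_\e u_\e$ is bounded, \eqref{forms} and \eqref{wf2} give
$$
\langle S(u,U),S(v,\psi)\rangle=\lim\,\langle S_\e u_\e,S(v,\psi)\rangle=\lim\,\langle S_\e u_\e,S_\e v_\e\rangle=\lim\ell_\e(v_\e)=\ell(v,\psi).
$$
By linearity and density, \eqref{limit} holds on $\W$.

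The difference $(v,\psi)$ of two solutions satisfies $S(v,\psi)=0$. Then $v^-=0$ by \eqref{korn}. Next $\psi=0$, because $\partial_3^2\psi=0$ and $\psi(\cdot,0)=\partial_3\psi(\cdot,0)=0$. Hence $v^+_\Sigma=0$, and $v^+=0$ by \eqref{korn}.
\end{proof}

\section{Summary}

From now on $(u,U)$ is the solution of \eqref{limit} and $\sigma^\pm=A^be(u^\pm)$.

\subsection{Strong formulation}

Let $p(X_3)=X_3^2(3-2X_3)$ and
$$
\widetilde F^m=\int_DF^m\,dX',\qquad \overline F^m=\int_BF^m\,dX,\qquad G_\alpha=\int_0^1p\,\widetilde F^m_\alpha\,dX_3 .
$$
Taking $v=0$ in \eqref{limit} gives the bending problem in the beams,
$$
\frac{\pi\kappa E^m}{4}\,\partial_3^4U_\alpha=\widetilde F^m_\alpha\quad\text{in }\omega\times(0,1),
$$
with the four boundary conditions in the definition of $\W$. It determines $U$ from $u$.

To eliminate $U$, take $\psi=(v_\Sigma^-)'+p\,[v']$ in \eqref{limit}. Since $\dddot p=-12$, an integration by parts gives $\int_0^1\ddot p\,\partial_3^2U\,dX_3=12[u']$. Thus, for all $v\in\V$,
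\begin{equation}\label{reduced}
\int_{\O^-\cup\O^+}\sigma^\pm:e(v)\,dx+3\pi\kappa E^m\int_\omega[u']\cdot[v']\,ds=\int_\O F\cdot v\,dx+\int_\omega\big(\overline F^m\cdot v_\Sigma^-+G\cdot[v']\big)\,ds .
\end{equation}
By \eqref{korn}, this problem has no other solution in $\V$. It is the weak form of $-\operatorname{div}\sigma^\pm=F$ in $\O^\pm$, with $u=0$ on $\Gamma$, no traction on $\partial\O\setminus\Gamma$, and the transmission conditions
\begin{equation}\label{trans}
[u_3]=0,\qquad \sigma^-_{i3}-\sigma^+_{i3}=\overline F^m_i\quad(i=1,2,3),\qquad \sigma^+_{\alpha3}=3\pi\kappa E^m[u_\alpha]-G_\alpha\qquad\text{on }\Sigma .
\end{equation}

\subsection{Convergences}

The theorem also concerns the mean displacement and the rotation of the cross-sections. After unfolding, these are the following functions on $\omega\times(0,1)$:
$$
\mathcal U_\e=\frac1\pi\int_D\T u_\e\,dX',\qquad
\mathcal R'_\e=-\frac4{\pi r}\int_DX^\perp\,\T u_{\e,3}\,dX',\qquad
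\mathcal R_{\e,3}=\frac2{\pi r}\int_DX^\perp\cdot\T u'_\e\,dX' .
$$
In \cite{GMO} they are written $\T(\widetilde{\mathcal U}_\e)$ and $\T(\widetilde{\mathcal R}_\e)$.

\begin{theorem}\label{th:conv}
Assume \eqref{regime}. Then
\begin{equation}\label{energy}
\lim_{\e\to0}\mathcal E(u_\e)=\int_{\O^-\cup\O^+}\sigma^\pm:e(u)\,dx+\frac{\pi\kappa E^m}{4}\int_{\omega\times(0,1)}|\partial_3^2U|^2\,ds\,dX_3,
\end{equation}
and the following convergences hold strongly as $\e\to0$:
\begin{itemize}
\item[\rm(a)] $u_\e\to u^-$ in $H^1(\O^-)$ and $u_\e(\cdot+\d\ev)\to u^+$ in $H^1(\O^+)$;
\item[\rm(b)] $\sigma_\e\to\sigma^-$ in $L^2(\O^-)$ and $\sigma_\e(\cdot+\d\ev)=A^be(\tau_\d u_\e)\to\sigma^+$ in $L^2(\O^+)$;
\item[\rm(c)] $\dfrac{\d^2}r\,\T\sigma_\e\to-E^m(X'\cdot\partial_3^2U)\,\ev\otimes\ev$ in $L^2(\omega\times B)$;
\item[\rm(d)] in $L^2(\omega;H^1(0,1))$,
$$
\mathcal U_\e\to\big(U,u_3(\cdot,0)\big),\qquad \frac\d r\big(\mathcal U_{\e,3}-\mathcal U_{\e,3}(\cdot,0)\big)\to0,\qquad \d\,\mathcal R_\e\to(-\partial_3U_2,\;\partial_3U_1,\;0).
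$$
\end{itemize}
\end{theorem}

\begin{proof}
All the limits are determined by $(u,U)$, which is unique. So it suffices to argue along a subsequence given by Proposition \ref{prop:weak}.
\smallskip

\noindent{\it Step 1.} The strains.

By \eqref{wf2}, \eqref{forms} and \eqref{limit},
\begin{equation}\label{strong}
\|S_\e u_\e-S(u,U)\|^2=\ell_\e(u_\e)-2\langle S_\e u_\e,S(u,U)\rangle+\|S(u,U)\|^2\;\to\;\ell(u,U)-\|S(u,U)\|^2=0 .
\end{equation}
This gives \eqref{energy}. It also gives $\gamma^\e(u_\e)\to\gamma(U)$ in $L^2(\omega\times B)$. Since $\frac{\d^2}r\T\sigma_\e=A^m\gamma^\e(u_\e)$, (c) follows from \eqref{uniax}.
\smallskip

\noindent{\it Step 2.} The blocks.

By \eqref{strong}, $\|e(u_\e-u)\|_{L^2(\O^-\cup\O_\d^+)}\to0$. Hence $u_\e\to u^-$ in $H^1(\O^-)$ by \eqref{korn}. The function $(u_\e-u^+)(\cdot,\d)$ is the trace on $\Sigma$ of $\tau_\d u_\e-\tau_\d u^+$, which tends weakly to zero in $H^1(\O^+)$. By compactness this trace tends to zero in $L^2(\omega)$, and \eqref{korn+} gives $\|u_\e-u^+\|_{H^1(\O_\d^+)}\to0$. Therefore
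$$\tau_\d u_\e=\tau_\d(u_\e-u^+)+\tau_\d u^+\to u^+\quad\text{in }H^1(\O^+).$$
This proves (a), and (b) follows.
\smallskip

\noindent{\it Step 3.} The beams.

By Step 1 and \eqref{scal}, $e^X(w_\e)\to-(X'\cdot\partial_3^2U)\,\ev\otimes\ev$ strongly in $L^2(\omega\times B)$. This limit must be $e^X(w)$, so \eqref{weak} shows that $\partial_3\zeta=0$, that is, $\zeta=0$. Applying \eqref{kornB} to $w_\e-w$ and using \eqref{ends}$_1$, we get
$$
w_\e\to\big(U-(u_\Sigma^-)',\;-X'\cdot\partial_3U\big)\quad\text{strongly in }L^2(\omega;H^1(B)).
$$
The quantities in (d) are moments of $w_\e$:
$$
\begin{aligned}
\mathcal U_\e&=\chi_\e u_\e(\cdot,0)+\frac1\pi H\int_Dw_\e\,dX',&\qquad
\frac\d r\big(\mathcal U_{\e,3}-\mathcal U_{\e,3}(\cdot,0)\big)&=\frac1\pi\int_D\big(w_{\e,3}-w_{\e,3}|_{X_3=0}\big)\,dX',\\
\d\,\mathcal R_\e'&=-\frac4\pi\int_DX^\perp w_{\e,3}\,dX',&
\d\,\mathcal R_{\e,3}&=\frac2{\pi h}\int_DX^\perp\cdot w_\e'\,dX' .
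\end{aligned}
$$
The first three therefore converge to the stated limits. For the fourth, \eqref{ends}$_1$ gives $\|\d\,\mathcal R_{\e,3}(\cdot,0)\|_{L^2(\omega)}\le Ch^{1/2}$, while \eqref{twist} and \eqref{scal} give
$$
\partial_3(\d\,\mathcal R_{\e,3})=\frac4\pi\sum_\alpha\int_DX_\alpha^\perp\,\gamma^\e_{\alpha3}(u_\e)\,dX'.
$$
This tends to zero in $L^2(\omega\times(0,1))$, because $\gamma(U)$ is diagonal. The proof of (d) is complete.
\end{proof}

\section{Complements}

The numbering quoted from \cite{GMO} is that of the arXiv text. The variational formulations in Theorems 6.1 and 6.2 there display two more unknowns, a stretching and a torsion. They are the weak limits of $\frac\d r(\mathcal U_{\e,3}-\mathcal U_{\e,3}(\cdot,0))$ and $\d\,\mathcal R_{\e,3}$. Both vanish by Theorem \ref{th:conv}(d), so these formulations follow from \eqref{limit}. Theorem \ref{th:conv} contains every assertion of \cite[Theorem 7.1]{GMO}, and in addition the strong convergence of $\d\,\mathcal R_{\e,3}$.

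Problem \eqref{reduced} is that of \cite[Lemma 7.1]{GMO}, where $G_\alpha$ is written by means of a kernel $K_\alpha(X_3,y_3)$. The regular part of that kernel is an affine function of $X_3$ times the second derivative of a function in $H^2_0(0,1)$. It therefore integrates to zero in $X_3$, and the singular part gives our $G_\alpha$. The tractions in \cite[(7.4)]{GMO} are printed with signs opposite to those in \eqref{trans}. The signs given here are the ones that follow from the common weak formulation \eqref{reduced}.

\begin{thebibliography}{99}

\bibitem{BGG} D. Blanchard, A. Gaudiello, G. Griso, Junction of a periodic family of elastic rods with a 3d plate. Part I, {\it J. Math. Pures Appl.} 88 (2007), 1--33.

\bibitem{CD} P. G. Ciarlet, P. Destuynder, A justification of the two-dimensional linear plate model, {\it J. M\'ecanique} 18 (1979), 315--344.

\bibitem{CDG} D. Cioranescu, A. Damlamian, G. Griso, The periodic unfolding method in homogenization, {\it SIAM J. Math. Anal.} 40 (2008), 1585--1620.

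\bibitem{GLP} M. Gahn, T. Lochner, M. A. Peter, Effective elastic wave transmission through a periodically voided interface, arXiv:2603.26161 (2026).

\bibitem{GMMMS} A. Gaudiello, R. Monneau, J. Mossino, F. Murat, A. Sili, Junction of elastic plates and beams, {\it ESAIM Control Optim. Calc. Var.} 13 (2007), 419--457.

\bibitem{G} G. Griso, Decompositions of displacements of thin structures, {\it J. Math. Pures Appl.} 89 (2008), 199--223.

\bibitem{GM} G. Griso, L. Merzougui, Junctions between two plates and a family of beams, {\it Math. Methods Appl. Sci.} 41 (2018), no.~1, doi:10.1002/mma.4594.

\bibitem{GMO} G. Griso, A. Migunova, J. Orlik, Homogenization via unfolding in domains separated by the thin layer of the thin beams, arXiv:1511.04620 (2015).

\bibitem{GMO2} G. Griso, A. Migunova, J. Orlik, Asymptotic analysis for domains separated by a thin layer made of periodic vertical beams, {\it J. Elasticity} 128 (2017), 291--331.

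\bibitem{MT} F. Murat, L. Tartar, $H$-convergence, in {\it Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{Naz} S. A. Nazarov, Korn inequalities for elastic junctions of massive bodies, thin plates, and rods, {\it Russian Math. Surveys} 63 (2008), 35--107.

\bibitem{Nec} J. Ne\v{c}as, {\it Direct Methods in the Theory of Elliptic Equations}, Springer, 2012.

\bibitem{OSY} O. A. Oleinik, A. S. Shamaev, G. A. Yosifian, {\it Mathematical Problems in Elasticity and Homogenization}, North-Holland, 1992.

\bibitem{TV} L. Trabucho, J. M. Via\~no, Mathematical modelling of rods, in {\it Handbook of Numerical Analysis}, Vol.~IV, North-Holland, 1996, 487--974.

\end{thebibliography}
\end{document}
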